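\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Beta}{Beta}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Estimating the mutation rate from allelic partitions of
$\Lambda$-coalescents: optimal rates and asymptotic sufficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Kingman's coalescent, the number $K_n$ of alleles in a sample of size $n$ contains all
the information on the mutation rate $\theta$. We determine how accurately $\theta$ can be
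estimated from the allelic partition when the genealogy has multiple mergers, and how much is
lost by using only $K_n$. For a class of $\Lambda$-coalescents of index $1<\alpha<2$ that
contains every Beta-coalescent that comes down from infinity, the optimal rate is
$n^{-(2-\alpha)/2}$ if $\alpha\ge\sqrt2$ and $n^{-(\alpha-1)/\alpha}(\log n)^{-2/\alpha}$ if
$\alpha<\sqrt2$. Above $\sqrt2$, $K_n$ is asymptotically sufficient. Below $\sqrt2$ it is
not: the best estimators based on $K_n$ miss the optimal rate by the factor
$(\log n)^{2/\alpha}$, and an explicit linear statistic of the frequency spectrum attains it.
The lower bound rests on an exact time reversal of the coalescent with mutations and on a
coupling that hides a change of $\theta$ in the history of the most frequent allele.
\end{abstract}

\noindent\emph{MSC2020:} 60J90, 62C20 (primary); 60G09, 62B05, 92D15 (secondary).\\
\emph{Keywords:} $\Lambda$-coalescent, infinitely-many-alleles model, minimax rate,
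asymptotic sufficiency, branching process with immigration.

\section{Introduction}\label{sec:intro}

Trace the ancestry of $n$ individuals with a $\Lambda$-coalescent \citep{Pitman99,Sagitov99},
place mutations on its branches at rate $\theta/2$, and let each mutation produce a new
allele. One observes the \emph{allelic partition} $\Pi_n$ of the sample, which has $K_n$
blocks. For Kingman's coalescent the formula of \citet{Ewens72} settles the estimation of
$\theta$: the statistic $K_n$ is sufficient, and the best possible error has order
$(\log n)^{-1/2}$. \citet{AMO26} proved that, for $n\ge4$, sufficiency fails for every
$\Lambda$ other than a point mass at $0$ or at $1$. Their argument uses the event
$\{K_n=n-2\}$, which they show to be rare in large samples. It therefore leaves open whether
anything of value is lost by keeping only $K_n$. We ask how accurately $\theta$ can be
estimated from a large sample, and whether $K_n$ is enough to do so.

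The measure $\Lambda$ is assumed known. Our main results hold when it has a positive density
of the form $C_0x^{1-\alpha}(1+O(x))$ near $0$, with $1<\alpha<2$. This covers
$\Beta(2-\alpha,b)$ for all $b>0$, and in particular the $\Beta(2-\alpha,\alpha)$-coalescents
that are fitted to data on marine species \citep{SBB13}. No closed form is known for the
likelihood of $\Pi_n$ in these models. We prove three results.

\emph{The optimal rate} (Theorem~\ref{thm:main}). The smallest order of error that an
estimator based on $\Pi_n$ can achieve, uniformly over an interval of values of $\theta$, is
\begin{equation}\label{eq:rho}
\rho_n=\begin{cases}
n^{-(\alpha-1)/\alpha}\,(\log n)^{-2/\alpha},&1<\alpha<\sqrt2,\\[2pt]
n^{-(2-\alpha)/2},&\sqrt2\le\alpha<2.
\end{cases}
\end{equation}
The exponent is largest at $\alpha=\sqrt2$, where it equals $1-1/\sqrt2\approx0.293$.

\emph{Sufficiency above $\sqrt2$} (Theorem~\ref{thm:suff}). If $\alpha>\sqrt2$, the whole
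partition can be simulated from $K_n$, without knowledge of $\theta$, up to a vanishing error
in total variation. This needs only $\Lambda([0,x])\asymp x^{2-\alpha}$, and it includes, as
the case $\alpha=2$, every $\Lambda$ with an atom at $0$.

\emph{Failure below $\sqrt2$} (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). If
$\alpha<\sqrt2$, the best rate available from $K_n$ is $n^{-(\alpha-1)/\alpha}$. Discarding
the block sizes thus multiplies the error by an unbounded factor. The rate $\rho_n$ is
attained by a linear combination of the numbers of blocks of size $O(\log n)$.

Two sources of error explain \eqref{eq:rho}. Mutations contribute Poisson noise of relative
size $n^{-(2-\alpha)/2}$. Large mergers make the number of lineages fluctuate, by a relative
amount $n^{-(\alpha-1)/\alpha}t^{1/\alpha}$ at a small distance $t$ from the leaves, in a
suitable clock. Below $\sqrt2$ the second source dominates, and one would like to count only
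very recent mutations. Their ages are not observed. However, the probability that an allele of
age $t$ has $k$ copies is asymptotically a polynomial of degree $k$ in $e^{-(\alpha-1)t}$. The
Poisson noise allows degrees up to order $\log n$, and such polynomials resolve a window of
length $(\log n)^{-2}$ at the leaves. Most of our work goes into showing that nothing else in
$\Pi_n$ improves on this.

The first-order behaviour of $K_n$ and of the frequency spectrum is due to \citet{BBS07} and
\citet{BBL14}; it implies that $\theta$ can be estimated consistently. \citet{DDS08} began the
study of the corresponding fluctuations, with the estimation of $\theta$ as motivation. The
closest earlier result is that of \citet{Kersting12}: for $\Beta(2-\alpha,\alpha)$, the number
of segregating sites has stable fluctuations of relative order $n^{-(\alpha-1)/\alpha}$ below
$\sqrt2$ and Gaussian ones above. \citet{BDDK20} found the joint stable limit of the branch
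lengths that govern any fixed number of entries of the site frequency spectrum. The value
$\sqrt2$ and the two powers of $n$ in \eqref{eq:rho} thus already occur in limit theorems for
particular statistics, and Theorem~\ref{thm:suff} follows quickly from an estimate of that
kind. Such theorems do not bound the accuracy of other estimators. The main new results here
are the lower bound over all estimators for $\alpha<\sqrt2$ and the estimator that meets it.

The link between Beta-coalescents and stable branching goes back to \citet{Seven05}. The
offspring law in our time reversal appears in \citet{BBS07} and, shifted by one, as the jump
law of the fixation line of \citet{Henard15}; \citet{HJP26} use a related time reversal for
explosive trees. Polynomial approximation and moment matching are established tools of minimax
theory; see \citet{LNS99} and, for species sampling, \citet{WuYang19}. In those problems the
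mixing distributions are chosen by the statistician. Here the mixing distribution is generated
by the genealogy, so the moments have to be matched by a coupling that preserves its law.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:suff} treats asymptotic
sufficiency. Section~\ref{sec:forward} gives the time reversal. Section~\ref{sec:rate} proves
the main theorem, apart from a coupling that is constructed in Section~\ref{sec:coupling}.
Open problems are collected in Section~\ref{sec:open}.

\section{Allelic partitions and rates of estimation}\label{sec:model}

Let $1<\alpha\le2$ and
\[
\beta=\alpha-1,\qquad\sigma=2-\alpha,\qquad\gamma=1-1/\alpha .
\]
Then $\beta+\sigma=1$, $\gamma<\beta$ and $\sigma<1/\alpha$, and $\gamma<\sigma/2$ exactly when
$\alpha<\sqrt2$. The parameter $\theta$ ranges over a compact interval
$\Theta\subset(0,\infty)$ of positive length, and $r=\theta/2$. Positive constants $c,C$ may
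depend on $\Lambda$ and $\Theta$ and may change from line to line. We write $(x)_k$ for the
rising factorial and $\dtv$ for the total variation distance.

\paragraph{The model}
Start with $n$ lineages. When there are $b$ of them, each set of $k\ge2$ merges at rate
$\lambda_{b,k}=\int x^{k-2}(1-x)^{b-k}\Lambda(dx)$, and each lineage is removed at rate $r$.
The individuals carried by a removed lineage form a block of $\Pi_n$; see \citet{DGP07}. The
\emph{history} is the record of all events and their times, a forest with $K_n$ trees. Let
$B_t$ be the number of lineages at time $t$ and $L_n=\int_0^\infty B_t\,dt$. The history has
density
\begin{equation}\label{eq:lik}
r^{K_n}e^{-rL_n}
\end{equation}
with respect to a measure $\nu_n$ that does not depend on $\theta$. The partition $\Pi_n$ has
the law of the restriction of $\Pi_{n+1}$, and it is uniform given its \emph{configuration},
the multiset of its block sizes.

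\paragraph{Assumptions}
We consider two conditions, of which the second implies the first.
\begin{itemize}
\item[$(A_\alpha)$] $cx^\sigma\le\Lambda([0,x])\le Cx^\sigma$ for $0<x\le1$.
\item[$(B_\alpha)$] $\alpha<2$, and $\Lambda$ has an almost everywhere positive density $f$
with $f(x)=C_0x^{1-\alpha}(1+O(x))$ as $x\downarrow0$, for some $C_0>0$.
\end{itemize}
Put $h_j=\int(1-x)^j\Lambda(dx)$. Mergers reduce the number of lineages at the mean rate
$\psi(b)=\sum_k(k-1)\binom bk\lambda_{b,k}=\int(bx-1+(1-x)^b)x^{-2}\Lambda(dx)$. Expanding the
integrand in two ways gives, for $b\ge2$,
\begin{equation}\label{eq:psi}
\psi(b)=\sum_{j=0}^{b-2}(b-1-j)h_j=b(b-1)\int\!\!\int_0^1(1-u)(1-ux)^{b-2}\,du\,\Lambda(dx).
\end{equation}
Under $(A_\alpha)$ we have $h_j\asymp(j+1)^{-\sigma}$, and hence $\psi(b)\asymp b^\alpha$.

\begin{defn}\label{def:rate}
A positive sequence $(\delta_n)$ is a rate \emph{attainable from $\Pi_n$} (or from $K_n$) if
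there are possibly randomised estimators $\hat\theta_n$ based on $\Pi_n$ (or on $K_n$) with
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\sup_{\theta\in\Theta}
\PP_\theta(|\hat\theta_n-\theta|>A\delta_n)=0 .
\]
The statistic $K_n$ is \emph{asymptotically sufficient} if there are Markov kernels, not
depending on $\theta$, that turn $K_n$ into a partition $\Pi_n'$ with
$\sup_{\theta\in\Theta}\dtv(\Pi_n,\Pi_n')\to0$.
\end{defn}

Lower bounds will come from the usual \emph{two-point argument}. Suppose that, along a
subsequence, the laws of a statistic under $\theta$ and $\theta_n$ are at total variation
distance $o(1)$, while $|\theta_n-\theta|/\delta_n\to\infty$. Then any estimator errs by at
least $|\theta_n-\theta|/2$ with probability at least $1/2-o(1)$ under one of the two values,
so $(\delta_n)$ is not attainable from that statistic.

\begin{lem}\label{lem:reduction}
Under $(B_\alpha)$, the rates attainable from $\Pi_n$, and those attainable from $K_n$, are
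the same as for $\Beta(2-\alpha,\alpha)$ with a rescaled interval $\Theta$.
\end{lem}

\begin{proof}
Multiplying $\Lambda$ and $\theta$ by one constant does not affect $\Pi_n$. We may thus assume
that $f=f_0(1+O(x))$ near $0$, where $f_0$ is the $\Beta(2-\alpha,\alpha)$ density. Then
$\int(\sqrt f-\sqrt{f_0})^2x^{-2}dx<\infty$. The coalescent on $\N$ is built from a Poisson
process of intensity $dt\,x^{-2}f(x)dx$ with independent marks \citep{Pitman99}. Poisson
processes whose intensities are equivalent and at finite Hellinger distance have equivalent
laws \citep{Takahashi90}. So the laws of the two coalescents are equivalent up to any fixed
time. Since $\sum_b1/\psi(b)<\infty$, both come down from infinity \citep{Schweinsberg00} and
are absorbed in finite time. The laws of the complete genealogies are therefore equivalent.
Finally, $\PP_\theta(|\hat\theta_n-\theta|>A\delta_n)$ is in both models the mean of the same
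$[0,1]$-valued function of the genealogy. A sequence of such means tends to $0$ under one law
if and only if it does under the other.
\end{proof}

\begin{lem}\label{lem:mart}
Let $\alpha<2$, and let $\mathcal M$ be a compensated sum of jumps with values in a Hilbert
space. Suppose that, for every $x>0$, the expected number of jumps of norm greater than $x$ is
at most $Vx^{-\alpha}$. Then $\E\sup_t\|\mathcal M_t\|\le CV^{1/\alpha}$.
\end{lem}

\begin{proof}
Take $x=V^{1/\alpha}$. The jumps of norm at most $x$ have an expected sum of squared norms at
most $CVx^{2-\alpha}=Cx^2$, and Doob's inequality applies to their compensated sum. The other
jumps have an expected sum of norms at most $CVx^{1-\alpha}=Cx$.
\end{proof}

\section{Asymptotic sufficiency of the number of alleles}\label{sec:suff}

Let $\varphi(b)=b/\psi(b)$ for $b\ge2$, $\varphi(1)=\varphi(2)$, and
$F(n)=\sum_{b=1}^n\varphi(b)$. Under $(A_\alpha)$, $F(n)\asymp n^\sigma$ if $\alpha<2$, and
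$F(n)\asymp\log n$ if $\alpha=2$.

\begin{thm}\label{thm:suff}
Let $\Lambda$ satisfy $(A_\alpha)$, $1<\alpha\le2$.
\begin{itemize}
\item[(i)] The estimator $2K_n/F(n)$ attains the rate $F(n)^{-1/2}+n^{-\gamma}$.
\item[(ii)] Every rate $(\delta_n)$ attainable from $\Pi_n$ has
$\liminf_n\delta_nF(n)^{1/2}>0$.
\item[(iii)] If $\alpha>\sqrt2$, then $K_n$ is asymptotically sufficient.
\end{itemize}
\end{thm}

The proof uses the following estimate. The test function $F$ is a discrete form of one used by
\citet{BBL14}.

\begin{lem}\label{lem:length}
Under $(A_\alpha)$ and for $n\ge2$, $\E|L_n-F(n)|$ is at most $C(n^{\sigma-\gamma}+\log n)$ if
$\alpha<2$, and at most $C$ if $\alpha=2$.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, $\varphi(b)$ is nonincreasing and $(b-1)\varphi(b)$ is nondecreasing. Hence,
for $1\le d\le b$,
\[
F(b)-F(b-d)\le F(b)\frac db,\qquad
0\le F(b)-F(b-d)-d\varphi(b)\le CF(b)\frac{d^2}{b^2}.
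\]
For $d\le b/2$ the last bound follows from $\varphi(j)\le\varphi(b)(1+2d/b)$ for $j>b-d$; for
$d>b/2$ it is trivial. Also $\sum_k(k-1)^2\binom bk\lambda_{b,k}\le h_0b^2$ and
$rb\varphi(b)\le rF(b)$. So in state $b$ the process $F(B_t)$ decreases at the mean rate
$b+O(F(b))$, and
\begin{equation}\label{eq:dynkin}
|L_n-F(n)|\le C\int_0^\infty F(B_t)\,dt+|\mathcal M_\infty|,
\end{equation}
where $\mathcal M$ is the compensated sum of the jumps of $F(B_t)$. For $0<a\le\alpha$, the
process $\sum_{j\le B_t}j^{a-\alpha}$ decreases in state $b$ at a mean rate at least
$(\psi(b)+rb)b^{a-\alpha}\ge cb^a$. Therefore
\begin{equation}\label{eq:occupation}
\E\int_0^\infty B_t^a\,dt\le C\sum_{j\le n}j^{a-\alpha}.
\end{equation}

Let $\alpha<2$. With $a=\sigma$, the integral in \eqref{eq:dynkin} has mean
$O(n^{\sigma-\beta}+\log n)$. Mergers that decrease $b$ by at least $d\ge1$ have total rate at
most $\int\min\{1,(bx/d)^2\}x^{-2}\Lambda(dx)\le C(b/d)^\alpha$. Thus jumps of $F(B_t)$ larger
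than $x$, removals included, occur at a rate at most $CF(B_t)^\alpha x^{-\alpha}$. By
\eqref{eq:occupation} with $a=\sigma\alpha$, Lemma~\ref{lem:mart} applies with
$V=C\sum_{j\le n}j^{-\alpha\beta}$. Since $1/\alpha-\beta=\sigma-\gamma$, the claim follows.

If $\alpha=2$, then $\E\mathcal M_\infty^2\le C\,\E\int F(B_t)^2dt$ and
$F(b)+F(b)^2\le Cb^{1/2}$. Apply \eqref{eq:occupation} with $a=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
(i) The variable $K_n-rL_n$ is centred, with variance $r\E L_n\le CF(n)$. With
Lemma~\ref{lem:length} this gives
\begin{equation}\label{eq:watterson}
\E|K_n/F(n)-r|\le C\bigl(F(n)^{-1/2}+n^{-\gamma}\bigr).
\end{equation}

(ii) By \eqref{eq:lik}, the relative entropy of the laws of the history under $r$ and $r'$ is
$(r\log(r/r')-r+r')\E L_n\le C(r-r')^2F(n)$. Use Pinsker's inequality and the two-point
argument.

(iii) By Lemma~\ref{lem:length} there is $e_n\to0$ such that
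$G=\{|L_n-F(n)|\le e_nF(n)^{1/2}\}$ has probability tending to $1$, uniformly in $\theta$.
Given $k$, draw a history from the law proportional to $e^{-kL_n/F(n)}\nu_n$ on
$G\cap\{K_n=k\}$, and return its partition; if this set is null, return anything. By
\eqref{eq:lik}, $\PP_\theta(\,\cdot\mid G,K_n=k)$ has density at least
$\exp(-2e_nF(n)^{1/2}|r-k/F(n)|)$ with respect to this law. Hence
\[
\dtv(\Pi_n,\Pi_n')\le\PP_\theta(G^c)+2e_nF(n)^{1/2}\,\E|K_n/F(n)-r|,
\]
which tends to $0$ uniformly, by \eqref{eq:watterson} and $\gamma>\sigma/2$.
\end{proof}

\section{The Beta-coalescent forwards in time}\label{sec:forward}

In this section $\Lambda=\Beta(2-\alpha,\alpha)$ with $1<\alpha<2$. Put $H(b)=(\alpha)_{b-1}$.
Then $\lambda_{b,k}=(\sigma)_{k-2}H(b-k+1)/(b-1)!$. The total merger rate in state $b\ge2$ is
$\sum_{j\le b-2}(j+1)h_j$ \citep[Lemma~2.1]{AMO26}, which here equals $H(b)/(\alpha(b-2)!)$.

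We change the clock, multiplying all rates in state $b$ by $\alpha\beta(b-1)!/H(b)$. This does
not affect $\Pi_n$, and from now on $B_t$ and the history refer to the new clock. The total
merger rate becomes $\beta(b-1)$ and the total removal rate becomes
\[
m(b)=\frac{\alpha\beta r\,b!}{H(b)}=\kappa\,\frac{\Gamma(b+1)}{\Gamma(b+\beta)},\qquad
\kappa=\kappa_0\theta,\quad\kappa_0=\tfrac12\alpha\beta\,\Gamma(\alpha).
\]
We use the Gamma formula for all real $b\ge1$ and put $m(0)=0$. The function $m$ is increasing,
with $m(b)=\kappa b^\sigma(1+O(1/b))$ and $m'(b)=\kappa\sigma b^{-\beta}(1+O(1/b))$.

For $k\ge2$ let $p_k=\alpha(\sigma)_{k-2}/k!$. These are decreasing probabilities, with
\begin{equation}\label{eq:p}
\sum_kp_ks^k=\frac{(1-s)^\alpha-1+\alpha s}{\beta},\qquad
\sum_{j\ge k}p_j=\frac{kp_k}{\alpha}\asymp k^{-\alpha}.
\end{equation}
In the \emph{forward process}, each individual is replaced at rate $\beta$ by $k$ individuals
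of its own family, where $k$ has law $(p_k)$. In addition, when the population size is $Z_t$,
an immigrant founds a new family at rate $m(Z_t)$. Unless stated otherwise there is one
individual at time $0$.

\begin{prop}\label{prop:reversal}
Let $\mathcal H_n$ be the history of a sample of size $n$, without its labels, and let
$\mathcal F_T$ be the forest of the forward process on $[0,T]$, read backwards from time $T$.
Then
\begin{equation}\label{eq:reversal}
\PP(\mathcal H_n\in\cdot\,)=m(n)\int_0^\infty e^{\beta T}\,
\PP(\mathcal F_T\in\cdot\,,\ Z_T=n)\,dT .
\end{equation}
\end{prop}

\begin{proof}
In state $b$, a given set of $k$ lineages merges at rate $\beta k!p_kH(b-k+1)/H(b)$. For
$b\ge2$ a given lineage is removed at rate $m(b)/b=m(b-1)H(b-1)/H(b)$. The last event is a
removal in state $1$, at a time $T$. The ratios of $H$ telescope, so a labelled history has
density
\[
\frac{m(1)}{H(n)}\,e^{\beta T}\prod_{\text{mergers}}\beta k!p_k
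\prod_{\substack{\text{removals}\\ b\ge2}}m(b-1)\;
\exp\Bigl(-\int_0^T\bigl(\beta B_t+m(B_t)\bigr)dt\Bigr)
\]
in its event times. Now run the forward process to time $T$, order the children at each split,
and label the $n$ final individuals uniformly at random. A labelled forest has $\prod k!$
orderings. Its density is thus the same expression with $1/n!$ in place of
$m(1)e^{\beta T}/H(n)$. Finally, $m(1)n!/H(n)=m(n)$.
\end{proof}

Let $X_t$ be the branching process without immigration, started from one individual unless
stated otherwise, and let $q_k(t)=\PP(X_t=k)$. By \eqref{eq:p}, $\E X_t=e^t$, and
$u=1-\E s^{X_t}$ solves $\partial_tu=u-u^\alpha$. Hence
\begin{equation}\label{eq:gf}
\sum_kq_k(t)s^k=1-\bigl(1-y+y(1-s)^{-\beta}\bigr)^{-1/\beta},\qquad y=e^{-\beta t}.
\end{equation}

\begin{lem}\label{lem:branching}
\begin{itemize}
\item[(a)] For $x\ge1$, $\PP(X_1\ge x)\le Cx^{-\alpha}$ and
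$\PP(X_t\le x)\le C(xe^{-t})^\beta$.
\item[(b)] If $X_0=N$, then $\E\sup_{t\le1}|X_t-Ne^t|\le CN^{1/\alpha}$.
\item[(c)] For $j\ge1$, $e^{-j\beta t}=\sum_{k=1}^ja_{jk}q_k(t)$ with $|a_{jk}|\le C^j$.
\item[(d)] The functions $q_k$ extend analytically to one complex neighbourhood of $[0,1]$,
and are bounded there uniformly in $k$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:gf}, $\E[s^{X_1}-1+(1-s)X_1]\le C(1-s)^\alpha$. The variable is nonnegative,
and at least $1$ when $X_1\ge2/(1-s)$. For the second bound, take $1-s=1/(x+1)$ in
$\E s^{X_t}\le y(1-s)^{-\beta}/\beta$.

(b) Apply Lemma~\ref{lem:mart} to the martingale $e^{-t}X_t-N$, with $V=CN$.

(c) Put $s(w)=1-(1+w)^{-1/\beta}$. Then \eqref{eq:gf} reads $\sum_kq_k(t)s(w)^k=s(yw)$.
Comparing coefficients of $w^j$ gives the identity, with $a_{jk}=[w^j]s(w)^k/[w^j]s(w)$. The
denominator has modulus $(1/\beta)_j/j!\ge1$. The numerator is bounded by Cauchy's estimate on
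a circle where $|s(w)|\le1$.

(d) For $|s|<1$, the number $v=(1-s)^{-\beta}$ has $|v|\ge2^{-\beta}$ and
$|\arg v|\le\beta\pi/2$. So $\operatorname{Re}(1-y+yv)\ge c|v|$ for $y\in[e^{-\beta},1]$. As
$|v-1|\le3|v|$, this persists, with a smaller $c$, for $y$ in a fixed complex neighbourhood of
that interval. There the right side of \eqref{eq:gf} is analytic and bounded for $|s|<1$.
Apply Cauchy's estimate in $s$.
\end{proof}

\begin{lem}\label{lem:growth}
\begin{itemize}
\item[(a)] For some $c>0$ and all $x\ge1$, $\PP(Z_T\le x)\le C(xe^{-T})^{\beta+c}$.
\item[(b)] Let $G_\omega$ be the event that, for all $t\ge0$, $Z_t\le e^t/\omega$ and some
family has at least $\omega e^t$ members. Then $\PP(G_\omega)\to1$ as $\omega\downarrow0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $m(Z_t)\ge m(1)$, the immigrants include those of a Poisson process of rate $m(1)$
that is independent of the first family. Let $\tau$ be its first point. By
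Lemma~\ref{lem:branching}(a), applied to the first family and to the family founded at $\tau$,
\[
\PP(Z_T\le x)\le C(xe^{-T})^\beta\,\E\min\{1,(xe^{\tau-T})^\beta\}
\le C(xe^{-T})^{\beta+c}\,\E e^{c\tau}
\]
for $c\le\beta$. Choose $c$ also less than $m(1)/2$ for all $\theta\in\Theta$.

(b) For the first family, $e^{-t}X_t$ is a positive martingale, and its limit is positive by
Lemma~\ref{lem:branching}(a). The process $e^{-t}Z_t$ is a submartingale. Its mean $u(t)$
satisfies $u'\le Ce^{-\beta t}u^\sigma$ and is therefore bounded. Use the maximal inequality.
\end{proof}

\section{The optimal rate}\label{sec:rate}

\begin{thm}\label{thm:main}
Let $\Lambda$ satisfy $(B_\alpha)$, $1<\alpha<2$, and let $\rho_n$ be given by \eqref{eq:rho}.
\begin{itemize}
\item[(i)] A rate $(\delta_n)$ is attainable from $\Pi_n$ if and only if
$\liminf_n\delta_n/\rho_n>0$.
\item[(ii)] If $\alpha\ge\sqrt2$, then $\rho_n$ is attainable from $K_n$. If $\alpha<\sqrt2$,
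then $n^{-\gamma}=\rho_n(\log n)^{2/\alpha}$ is attainable from $K_n$, and no rate
$o(n^{-\gamma})$ is.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Under $(B_\alpha)$, $K_n$ is asymptotically sufficient if $\alpha>\sqrt2$, and it is not if
$\alpha<\sqrt2$.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm:suff}(iii). If $K_n$ is asymptotically sufficient, every
rate attainable from $\Pi_n$ is attainable from $K_n$, by applying the estimator to $\Pi_n'$.
For $\alpha<\sqrt2$ this contradicts Theorem~\ref{thm:main}.
\end{proof}

For $\alpha\ge\sqrt2$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:suff}(i) and (ii).
By Lemma~\ref{lem:reduction} we may therefore assume, here and in
Section~\ref{sec:coupling}, that $\Lambda=\Beta(2-\alpha,\alpha)$ with $1<\alpha<\sqrt2$.

\subsection{An estimator based on the rare alleles}

Let $M=\lceil c_0\log n\rceil$, where $c_0>0$ is small. For $t\ge0$ write
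$e^{-\beta t}=\cos^2x$ and define the Jackson-type kernel
\[
w(t)=e^{-2\beta t}\Bigl(\frac{\sin((2M+1)x)}{(2M+1)\sin x}\Bigr)^4 .
\]
The quotient $\sin((2M+1)x)/\sin x$ is an even Chebyshev polynomial in $\cos x$. So $w$ is a
polynomial in $e^{-\beta t}$ of degree $4M+2$, with no constant term and with coefficients
bounded by $C^M$. By Lemma~\ref{lem:branching}(c), $w=\sum_{k\le4M+2}a_kq_k$ with
$|a_k|\le C^M$. Let $A_{n,k}$ be the number of blocks of size $k$ in $\Pi_n$, and put
\[
S=\sum_{k\le4M+2}a_kA_{n,k},\qquad
\hat\theta_n=\frac{S}{\kappa_0\,n^\sigma\int_0^\infty w(t)e^{-\sigma t}\,dt}.
\]

\begin{prop}\label{prop:upper}
If $c_0$ is small enough, $\hat\theta_n$ attains the rate $\rho_n$.
\end{prop}

\begin{proof}
All estimates are uniform in $\theta$. We have $w(t)\ge c$ for $t\le cM^{-2}$, and
$0\le w(t)\le Ce^{-2\beta t}\min\{1,M^{-4}(t\wedge1)^{-2}\}$. Hence
\begin{equation}\label{eq:kernel}
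\int_0^\infty we^{-\sigma t}dt\asymp\int_0^\infty w\,dt\asymp M^{-2},\qquad
\int_0^\infty we^{\beta t}(t^{1/\alpha}+t)\,dt\le CM^{-2-2/\alpha}.
\end{equation}

We first show that, with probability tending to $1$,
\begin{equation}\label{eq:noise}
\Bigl|S-\int_0^\infty w(t)\,m(B_t)\,dt\Bigr|\le C^Mn^{\sigma/2}(\log n)^2 .
\end{equation}
In the forward process on $[0,T]$, reveal the whole future of each family when it is founded.
A family founded at time $u$ contributes to $S$ an amount bounded by $C^M$, with mean $w(T-u)$.
Apart from the first family, the difference in \eqref{eq:noise} is thus the final value of a
martingale indexed by $u$. Stop it when $Z$ exceeds $n$, which changes nothing on
$\{Z_T=n\}$. Its jumps are at most $C^M$ and its predictable variation is at most
$C^{2M}m(n)T$. For $T\le C_1\log n$, Bernstein's inequality for martingales bounds the
probability that $Z_T=n$ and \eqref{eq:noise} fails by $2e^{-c(\log n)^3}$. By
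Lemma~\ref{lem:growth}(a), the values $T>C_1\log n$ contribute $o(1)$ to \eqref{eq:reversal} if
$C_1$ is large. So Proposition~\ref{prop:reversal} gives \eqref{eq:noise}.

We turn to $B_t$. In state $b$, mergers of $k$ lineages have total rate
$\beta bp_k\chi_{b,k}$, where
\[
\chi_{b,k}=\prod_{j=b-k+2}^b\Bigl(1-\frac\beta{j-\sigma}\Bigr)\quad(k\le b),\qquad
\chi_{b,k}=0\quad(k>b).
\]
Here $0\le1-\chi_{b,k}\le C\min\{1,k/b\}$ and $\beta\sum_k(k-1)p_k=1$. So $B$ decreases at the
mean rate $b+O(b^\sigma)$, removals included. Its jumps larger than $x$ occur at a rate at most
$Cnx^{-\alpha}$. By Lemma~\ref{lem:mart}, $B_t=n-\int_0^tB_u\,du+R_t$ with
$\E|R_t|\le C((nt)^{1/\alpha}+n^\sigma t)$. Since
$B_t-ne^{-t}=R_t-\int_0^te^{u-t}R_u\,du$,
\[
\E|B_t-ne^{-t}|\le Cn^{1/\alpha}(t^{1/\alpha}+t).
\]
Now $|m(b)-\kappa b^\sigma|\le C$ and $|b^\sigma-x^\sigma|\le x^{-\beta}|b-x|$ for $x>0$.
Therefore
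\[
\E|m(B_t)-\kappa n^\sigma e^{-\sigma t}|\le C+Cn^{\sigma-\gamma}e^{\beta t}(t^{1/\alpha}+t).
\]
Combining this with \eqref{eq:kernel} and \eqref{eq:noise}, we obtain
\[
\hat\theta_n-\theta=O_{\PP}\bigl(n^{-\gamma}M^{-2/\alpha}+n^{-\sigma}
+M^2C^Mn^{-\sigma/2}(\log n)^2\bigr).
\]
Since $\gamma<\sigma/2$, the first term dominates when $c_0$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\theta$ in the interior of $\Theta$ and let $\theta^*=(1+\varepsilon)\theta$, with
$\varepsilon>0$ small. A star marks the objects associated with $\theta^*$; thus
$m^*=(1+\varepsilon)m$. The next proposition is proved in Section~\ref{sec:coupling}.

\begin{prop}\label{prop:step}
Let $0<\omega\le1$. Run the forward process for one unit of time, under $\theta$ and under
$\theta^*$, from the same configuration of $N$ individuals. Suppose that some family has at
least $\omega N$ members, that $\varepsilon\le N^{-\gamma}$, and that $N$ is large. Then, with
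constants that may depend on $\omega$, the total variation distance at time $1$
\begin{itemize}
\item[(a)] between the configurations is at most
$C\varepsilon N^\gamma(\log N)^{2/\alpha}+CN^{-c}$;
\item[(b)] between the pairs (population size, number of families) is at most
$C\varepsilon N^\gamma+CN^{-c}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Proposition~\ref{prop:upper} and Theorem~\ref{thm:suff}(i). For the lower
bounds we treat two cases together. In case (a), $\varepsilon=\varepsilon_n=o(\rho_n)$ and the
\emph{state} of the forward process is its configuration. In case (b),
$\varepsilon=\varepsilon_n=o(n^{-\gamma})$ and the state is the pair in
Proposition~\ref{prop:step}(b). In both cases the state is a Markov chain. Let $d_T$ be the
total variation distance between its laws at time $T$ under $\theta$ and $\theta^*$, starting
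from one individual. We claim that, for every fixed $A$,
\begin{equation}\label{eq:dT}
\sup_{T\le\log n+A}d_T\longrightarrow0 .
\end{equation}

Fix $\omega$ and then a large $t_0$. On $[0,t_0+1]$ the relative entropy of the two processes
is at most $C\varepsilon^2\,\E\int_0^{t_0+1}m(Z_t)dt=o(1)$. This settles $T\le t_0+1$. For
larger $T$, couple the two chains successively at the times $t\ge t_0$ for which $T-t$ is a
nonnegative integer. On $G_\omega$ the population at such a time has size
$N\in[\omega e^t,e^t/\omega]$, and one family holds a fraction at least $\omega^2$ of it. For
large $n$ we also have $\varepsilon\le N^{-\gamma}$. Summing the bounds of
Proposition~\ref{prop:step} over these times gives, in case (a),
\[
d_T\le o(1)+\PP(G_\omega^c)+C_{\omega,A}\,\varepsilon n^\gamma(\log n)^{2/\alpha}
+C_\omega e^{-ct_0}.
\]
In case (b) the same holds without the logarithm. Let $n\to\infty$, then $t_0\to\infty$, then
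$\omega\to0$. By Lemma~\ref{lem:growth}(b) this proves \eqref{eq:dT}.

For a sample of size $n'$, let $\Delta_{n'}$ be the distance between the laws under $\theta$
and $\theta^*$ of $\Pi_{n'}$ in case (a), and of $K_{n'}$ in case (b). It is the sum of
$(\PP_\theta-\PP_{\theta^*})^+$ over the states of size $n'$. Since $m^*\ge m$,
Proposition~\ref{prop:reversal} and Lemma~\ref{lem:growth}(a) give
\begin{align*}
\frac1n\sum_{n'=n}^{2n-1}\Delta_{n'}
&\le Cn^{-\beta}\int_0^\infty e^{\beta T}\min\{d_T,\PP(Z_T\le2n)\}\,dT\\
&\le Ce^{\beta A}\sup_{T\le\log n+A}d_T+Ce^{-cA}.
\end{align*}
By \eqref{eq:dT}, this average tends to $0$.

In case (a), $\Delta_n\le\Delta_{n'}$ for $n'\ge n$, because $\Pi_n$ is a restriction of
$\Pi_{n'}$. So $\Delta_n\to0$. If $\liminf\delta_n/\rho_n=0$, choose $\varepsilon_n=o(\rho_n)$
with $\limsup\varepsilon_n/\delta_n=\infty$. The two-point argument then gives (i).

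In case (b), let $\delta_n=o(n^{-\gamma})$, and choose $\varepsilon_n=o(n^{-\gamma})$ with
$\varepsilon_n/\max_{n\le n'<2n}\delta_{n'}\to\infty$. There are sample sizes $n'\in[n,2n)$
along which $\Delta_{n'}\to0$, and the two-point argument gives (ii).
\end{proof}

\section{Coupling over one unit of time}\label{sec:coupling}

We now prove Proposition~\ref{prop:step}. A larger $\theta$ raises the immigration rate. We
offset this by changing the path of the largest family while keeping its final size. Only
$O(\log N)$ moments of the immigration rate have to be restored. Section~\ref{sec:shift} shows
how to restore them approximately. Section~\ref{sec:layers} orders the randomness so that this
correction can be repeated on successively finer scales, which is done in
Section~\ref{sec:cascade}.

\subsection{Shifting the moments of a branching process}\label{sec:shift}

For a function $D$ on $[0,1]$ let $\|D\|^2=\int_0^1D(t)^2dt+D(1)^2$. Put $z_t=e^{\sigma t}$,
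and let $\mathcal P_M$ be the space of polynomials of degree at most $M$, with the supremum
norm on $[z_0,z_1]$. Linear functionals on $\mathcal P_M$ carry the dual norm. We associate
with $D$ the functional
\[
[D](Q)=D(1)Q(z_1)-\int_0^1D(t)\,Q'(z_t)\,dz_t .
\]
We use three classical facts \citep{DL93}. A polynomial $Q\in\mathcal P_M$ has
$\|Q'\|_\infty\le CM^2\|Q\|_\infty$. A trigonometric polynomial $T$ of degree $M$ has
$\|T'\|_\infty\le M\|T\|_\infty$. Functions that are analytic and uniformly bounded in a fixed
neighbourhood of an interval are, on that interval, within $Ce^{-cM}$ of polynomials of degree
less than $M$. By the first fact and by direct computation,
\begin{equation}\label{eq:bracket}
\|[D]\|\le CM^2\|D\|,\qquad[\mathbf 1_{[t,1]}](Q)=Q(z_t).
\end{equation}

\begin{lem}\label{lem:shift}
Let $M,N\ge1$ and let $\ell$ be a linear functional on $\mathcal P_M$. There are two copies
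$X,X^*$ of the branching process started from $N$ individuals, and an event $G$, such that
\begin{gather*}
\PP(G^c)\le CM^{2/\alpha}N^{-1/\alpha}\|\ell\|+CMe^{-cN/M^2},\\
\E\Bigl[\bigl\|[e^{-t}(X^*_t-X_t)]-\ell\bigr\|;\,G\Bigr]\le CM^3(1+\|\ell\|^{1/\alpha}).
\end{gather*}
\end{lem}

\begin{proof}
Parametrise $[z_0,z_1]$ affinely by $\cos x$, $0\le x\le\pi$, and cut $[0,\pi]$ into $7M$ equal
parts. This divides the time interval $[0,1]$ into $7M$ cells, each of length at least
$cM^{-2}$. Take any times $t_i$, one in each cell. By the inequality for trigonometric
polynomials,
\[
\max_i|Q(z_{t_i})|\ge(1-\pi/7)\|Q\|_\infty\ge\tfrac12\|Q\|_\infty\qquad(Q\in\mathcal P_M),
\]
a bound of the type due to \citet{EZ64}. By the Hahn--Banach theorem there are weights with
\begin{equation}\label{eq:weights}
\ell(Q)=\sum_iw_iQ(z_{t_i})\quad(Q\in\mathcal P_M),\qquad\sum_i|w_i|\le2\|\ell\|.
\end{equation}
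We take the solution of least Euclidean norm, which is a measurable choice.

The $N$ ancestors have independent exponential lifetimes and offspring numbers. Let $n_i$ of
them split in cell $i$. Outside an event of probability $CMe^{-cN/M^2}$, on which we put
$X^*=X$, every $n_i$ is at least $\max\{2,cN/M^2\}$. In each cell select the ancestor with the
most offspring, breaking ties by label. Let $t_i$ be its lifetime and $k_i$ its offspring
number. Let $w_i$ be given by \eqref{eq:weights}, and let $d_i$ be $w_ie^{t_i}$ rounded towards
$0$.

Condition on all lifetimes, on the selected labels and on the offspring numbers of the other
ancestors. The $k_i$ are then independent, and $k_i$ has the law $(p_k)$ conditioned on
$k\ge l_i$, where $l_i$ is the second largest offspring number in the cell or that number plus
one. This law has decreasing weights, the first of which is $\alpha/l_i$ by \eqref{eq:p}. Its
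distance from its translate by $d_i$ is thus at most $\alpha|d_i|/l_i$. So we can draw
$(k_i^*)$ with the same conditional law as $(k_i)$, in such a way that the event
$G=\{k_i^*=k_i+d_i\text{ for all }i\}$ fails with conditional probability at most
$\sum_i\alpha|d_i|/l_i$.

Given only the cell in which each ancestor splits, $(t_i)$ is independent of the offspring
numbers, because the lifetimes within a cell are identically distributed. Hence $(d_i)$ and
$(l_i)$ are conditionally independent. Dividing the ancestors of a cell into two halves shows
that $\PP(l_i\le x)\le2\exp(-cn_ix^{-\alpha})$ for $x\ge1$. Thus
$\E[1/l_i]\le Cn_i^{-1/\alpha}\le CM^{2/\alpha}N^{-1/\alpha}$. As
$\sum_i|d_i|\le2e\|\ell\|$, the bound on $\PP(G^c)$ follows.

Give the children that exist in both processes the same descendants. On $G$, the difference
$X^*-X$ is a signed sum of branching processes started at the times $t_i$ from $|d_i|$
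individuals. By Lemma~\ref{lem:branching}(b), $e^{-t}(X_t^*-X_t)$ differs from
$\sum_iw_i\mathbf 1_{[t_i,1]}$ by at most $CM(1+\|\ell\|^{1/\alpha})$ in expected supremum
norm. Apply \eqref{eq:bracket} and \eqref{eq:weights}.
\end{proof}

\subsection{A layered approximation}\label{sec:layers}

We work in the setting of Proposition~\ref{prop:step}. For a random variable $U$ and a number
$a>0$, both depending on $N$, write $U\prec a$ or $U=O_\prec(a)$ if for every $\xi>0$ there are
$c,C>0$ with $\PP(|U|>N^\xi a)\le CN^{-c}$. The relation ignores powers of $\log N$, and it
holds whenever $\E|U|\le Ca$.

\paragraph{Scales}
Let $\eta=\gamma/40$ and $s_j=N^{1/\alpha-j\eta}$. Let $j_0$ be the least $j$ with
$s_j\le N^{\alpha/2}$, and $R$ the least $j$ with $s_j\le N^{1/10}$. These integers depend only
on $\alpha$, and
\begin{equation}\label{eq:scales}
1\le j_0<R,\qquad s_{j_0+1}\ge N^{1/3},\qquad s_R\ge N^{1/20}.
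\end{equation}

Divide the initial members of the largest family into groups $0,1,\dots,R+1$. Group $j$ has
$\lfloor s_j^\alpha\rfloor$ members for $1\le j\le R$, and group $R+1$ has
$\lfloor N^{1/3}\rfloor$. Group $0$ has the rest, at least $\omega N/2$ for large $N$. Let
$X^j_t$ count the descendants of group $j$, and $X^-_t$ those of the other initial families. A
tilde denotes centring, $\wt X_t=X_t-X_0e^t$. By Lemma~\ref{lem:branching}(b), in the supremum
norm, $\wt X^-\prec s_0$, $\wt X^j\prec s_j$ for $0\le j\le R$, and $\wt X^{R+1}\prec N^{1/3}$.

Put $J_0=\infty$ and $J_{j+1}=s_j^{2/\alpha}/N$. An immigrant family is of \emph{class $j$} if
its size at time $1$ lies in $[J_{j+1},J_j)$. Class $j_0$ contains the families of size $1$,
and the later classes are empty. Let $\pi_j(u)$ be the probability that a family founded at
time $u$ is of class $j$. Families never shrink, so Lemma~\ref{lem:branching}(a) gives
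\begin{equation}\label{eq:class}
\pi_j(u)\le CJ_{j+1}^{-\alpha}=CN^\alpha s_j^{-2}.
\end{equation}

\paragraph{The layered process}
For a family founded at $u$, let $g_j(u,t)\le e$ be the expectation of its size at time $t$ on
the event that its class is at least $j$. Thus $g_{-1}=g_0$ and $g_R=0$. Let $Y_t^j$ be the
total size of the families of class $j$ at time $t$. For $-1\le j\le R$ define $Z^j$ by
\begin{equation}\label{eq:layer}
Z_t^j=Ne^t+\wt X_t^-+\sum_{0\le i\le j}\wt X^i_t+\sum_{0\le i<j}Y_t^i
+\int_0^tm(Z_u^j)\,g_j(u,t)\,du .
\end{equation}
This is the population size with the groups after $j$, and the classes from $j$ onwards,
replaced by their means. The equation has a unique solution $Z^j\ge N$, because $m$ is
Lipschitz on $[N,\infty)$ with constant $CN^{-\beta}$.

The \emph{layered process} is generated in the order $X^-$, $X^0$, class $0$, $X^1$, class $1$,
and so on, ending with $X^{R+1}$. The $X$'s are independent branching processes. Given what
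precedes it, class $j$ consists of the families of class $j$ in a Poisson process of families
founded at rate $m(Z_u^j)$. The total population is $Z=Z^R+\wt X^{R+1}$.

\begin{lem}\label{lem:layer}
In the layered process, under $\theta$ or $\theta^*$,
\begin{align}
\sup_{t\le1}|Z_t^j-Ne^t|&\prec N^{1/\alpha}&&(-1\le j\le R),\label{eq:apriori}\\
\|Z^j-Z^{j-1}-\wt X^j\|&\prec s_{j+2}&&(0\le j\le R).\label{eq:increment}
\end{align}
The layered process is within total variation distance $CN^{-c}$ of the forward process.
\end{lem}

\begin{proof}
We prove \eqref{eq:apriori} together with $Y_1^j\prec N^\sigma$, by induction on $j$. Outside
an event of probability $CN^{-c}$, the terms before the integral in \eqref{eq:layer} add up to
at most $3N$. Then $\sup Z^j\le3N+C(\sup Z^j)^\sigma$, so $\sup Z^j\le CN$. The integral, and
the conditional mean of $Y_1^j$, are then at most $CN^\sigma\le CN^{1/\alpha}$.

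Let $U^j$ be $Y^j$ minus its conditional mean, and $U^{-1}=0$. We claim that
$\|U^j\|\prec s_{j+3}$. Conditionally, $U^j$ is a compensated Poisson sum of paths, and the
norm of a path is at most twice its final size. For $j=0$, Lemma~\ref{lem:mart} with
$V=CN^\sigma$ gives $\|U^0\|\prec N^{\sigma/\alpha}=N^{1/\alpha-\gamma}\le s_3$. For
$1\le j\le j_0$, the conditional second moment of $\|U^j\|$ is $O_\prec(N^\sigma J_j^\sigma)$,
by Lemma~\ref{lem:branching}(a). Since $s_{j-1}\ge N^{\alpha/2}$,
\[
\|U^j\|\prec(NJ_j)^{\sigma/2}=s_{j-1}^{1-2\gamma}\le s_{j-1}N^{-\beta}\le s_{j+3}.
\]
For $j>j_0$, $U^j=0$. Now \eqref{eq:layer} gives
\[
Z_t^j-Z_t^{j-1}=\wt X_t^j+U_t^{j-1}+\int_0^t\bigl(m(Z_u^j)-m(Z_u^{j-1})\bigr)g_j(u,t)\,du .
\]
The integral has norm at most $CN^{-\beta}\|Z^j-Z^{j-1}\|$. This yields first
$\|Z^j-Z^{j-1}\|\prec s_j$ and then \eqref{eq:increment}. Summing and using \eqref{eq:scales},
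we also get $\|Z-Z^j\|\prec s_{j+1}$ for $0\le j\le j_0$.

To compare the two processes, use the filtration which at time $u$ contains all the $X$'s and
the whole future of each family founded up to time $u$. Equation \eqref{eq:layer} defines
adapted functionals $Z^j$ of the realisation. Families of class $j$ arrive with intensity
$m(Z_{u-})\pi_j(u)$ in the forward process. In the layered process they arrive with intensity
$m(Z^j_{u-})\pi_j(u)$, as one sees by building the classes from independent Poisson measures by
thinning. Given its class and founding time, a family has the same law in both. Put
\[
I_t=\sum_{j=0}^{j_0}\int_0^t\frac{(m(Z_u^j)-m(Z_u))^2}{m(Z_u)}\,\pi_j(u)\,du .
\]
We have $m(Z_u)\ge cN^\sigma$ and $\alpha-2\beta-\sigma=0$. So \eqref{eq:class} gives, in the
layered process,
\[
I_1\le C\sum_{j=0}^{j_0}s_j^{-2}\|Z-Z^j\|^2\prec N^{-2\eta}.
\]
Stop both processes when $I_t$ reaches $N^{-\eta}$. Because $x\log(x/y)-x+y\le(x-y)^2/y$, the
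relative entropy of the stopped layered process with respect to the stopped forward process is
at most $N^{-\eta}$. By Pinsker's inequality, the distance between the unstopped processes is
at most $N^{-\eta/2}+\PP(I_1\ge N^{-\eta})\le CN^{-c}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:cascade}

By Lemma~\ref{lem:layer} it suffices to couple the two layered processes. For (a) take
$M=\lceil C_2\log N\rceil$ with $C_2$ large, and for (b) take $M=1$. We build both processes in
the order described above. Each component will have its prescribed conditional law given the
joint past, so the marginal laws are correct and Lemma~\ref{lem:layer} applies to each. If a
step fails, we complete the two processes independently. Estimates that compare them are meant
on the event that no step has failed so far. There are boundedly many steps.

\paragraph{Matching the moments}
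Define the discrepancy after group $j$ by
\[
D_j(t)=\frac{m^*(Z_t^{*j})-m(Z_t^j)}{\kappa\sigma N^{-\beta}e^{\sigma t}}\quad(t<1),\qquad
D_j(1)=e^{-1}(Z_1^{*j}-Z_1^j),\qquad\ell_j=[D_j].
\]
On the range given by \eqref{eq:apriori}, the derivatives of $m$ and $m^*$ both equal
$\kappa\sigma N^{-\beta}e^{-\beta t}(1+O_\prec(N^{-\gamma}))$, because
$\varepsilon\le N^{-\gamma}$. Since $s_jN^{-\gamma}\le s_{j+2}$, \eqref{eq:increment} gives
\begin{equation}\label{eq:linear}
\bigl\|D_j-D_{j-1}-e^{-t}(X_t^{*j}-X_t^j)\bigr\|\prec s_{j+2}\qquad(0\le j\le R).
\end{equation}
This holds however the classes are coupled. Also $\|D_j\|\prec N^{1/\alpha}$, by
\eqref{eq:apriori}.

Take $X^{*-}=X^-$. Subtracting the two equations \eqref{eq:layer} for $j=-1$ shows that their
solutions differ by $O_\prec(\varepsilon N^\sigma)$, uniformly in $t$. Both
$\varepsilon N^\sigma$ and $\varepsilon N^{1-\gamma}$ are at most $N^{1/\alpha-\gamma}\le s_2$.
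Hence $D_{-1}$ is within $O_\prec(s_2)$ of $(\varepsilon N/\sigma)\mathbf 1_{[0,1)}$. As
$[\mathbf 1_{[0,1)}](Q)=Q(z_0)-Q(z_1)$,
\begin{equation}\label{eq:start}
\|\ell_{-1}\|\le2\varepsilon N/\sigma+O_\prec(s_2).
\end{equation}

For $j=0,\dots,R$ we generate $(X^j,X^{*j})$ by Lemma~\ref{lem:shift} with
$\ell=-\ell_{j-1}$; the step fails if $G$ does not occur. We claim that
\begin{equation}\label{eq:matched}
\|\ell_j\|\prec s_{j+2}\qquad(0\le j\le R).
\end{equation}
Indeed, $\|\ell_{j-1}\|\prec s_j$, by \eqref{eq:start} or by induction. The error in
Lemma~\ref{lem:shift} is then $O_\prec(s_j^{1-\gamma})$, and $s_j^{1-\gamma}\le s_{j+2}$ by
\eqref{eq:scales}. Now \eqref{eq:matched} follows from \eqref{eq:linear} and
\eqref{eq:bracket}.

By \eqref{eq:start}, step $0$ fails with probability at most
\begin{equation}\label{eq:cost}
C\varepsilon N^\gamma M^{2/\alpha}+CN^{-c}.
\end{equation}
For $j\ge1$ the conditional probability of failure is
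$O_\prec(s_{j+1}/s_j)=O_\prec(N^{-\eta})$, so these steps fail with probability at most
$CN^{-c}$. The same will be true of all remaining steps.

\paragraph{Matching the new families in case (a)}
Fix $0\le j\le j_0$. Given the past, the numbers of families of class $j$ with final size $k$
are independent Poisson variables, with means $\mu_k=\int_0^1m(Z_u^j)q_k(1-u)\,du$. Moreover
\[
\mu_k^*-\mu_k=\kappa N^{-\beta}\int_0^1D_j(u)\,q_k(1-u)\,dz_u .
\]
If $C_2$ is large, Lemma~\ref{lem:branching}(d) provides polynomials $P_k$ of degree less than
$M$ with $|P_k(z_u)-q_k(1-u)|\le N^{-5}$ for all $k$ and all $u\in[0,1]$. Put
$Q_k(z)=\int_z^{z_1}P_k$. Then $\ell_j(Q_k)=\int_0^1D_j(u)P_k(z_u)\,dz_u$. Since $q_k\ge0$ and
$m(Z^j_u)\ge cN^\sigma$, we have $\|Q_k\|_\infty\le CN^{-\sigma}\mu_k+CN^{-5}$. Outside an
event of probability $CN^{-c}$, both $\|D_j\|$ and $\|\ell_j\|$ are at most $N$, and then
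\begin{equation}\label{eq:means}
|\mu_k^*-\mu_k|\le CN^{-1}\|\ell_j\|\,\mu_k+CN^{-4}.
\end{equation}

The distance between two vectors of independent Poisson variables, with means $\mu_k$ and
$\mu_k'$, is at most $(\sum_k(\mu_k'-\mu_k)^2/\mu_k)^{1/2}$, and also at most
$\sum_k|\mu_k'-\mu_k|$. Apply the first bound to the first term in \eqref{eq:means} and the
second to the second term, for the sizes $k\le N$ in class $j$. By \eqref{eq:class}, these
sizes have $\sum_k\mu_k\prec N^2s_j^{-2}$. By \eqref{eq:matched}, the distance is therefore
\[
O_\prec(s_{j+2}/s_j)+CN^{-3}=O_\prec(N^{-2\eta}).
\]
A new family larger than $N$ occurs with conditional probability
$O_\prec(N^{\sigma-\alpha})$. So we can couple class $j$ to have the same final sizes in both
processes, except with probability $CN^{-c}$. Given these sizes, the founding times and paths
are drawn from their conditional law in each process.

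\paragraph{Matching the number of families in case (b)}
Generate the classes $j<j_0$ conditionally independently in the two processes. Let $n_j$ be the
number of families of class $j$. It differs from its conditional mean $\int m(Z^j)\pi_j$ by
$O_\prec(N/s_j)$, by \eqref{eq:class}. Replacing $Z^j$ by $Z^{j_0}$ changes that integral by
$O_\prec(N^{-\beta}s_{j+1}N^\alpha s_j^{-2})=O_\prec(N/s_j)$. By the definition of $j_0$,
$N/s_j\le N^{\sigma/2-c}$ for $j<j_0$.

Given the past, the total number of new families is $a$ plus a Poisson variable of mean $\mu$,
where $a=\sum_{j<j_0}n_j$ and $\mu=\int m(Z^{j_0})\pi_{j_0}$. Here $\mu\ge cN^\sigma$, because
class $j_0$ contains the families of size $1$. We have just shown that, in each process,
\[
a+\mu=\int_0^1m(Z_u^{j_0})\,du+O_\prec(N^{\sigma/2-c}).
\]
The integrals for the two processes differ by $\kappa N^{-\beta}\ell_{j_0}(Q)$ with
$Q(z)=z_1-z$. By \eqref{eq:matched} this is $O_\prec(N^{\sigma/2-2\eta})$. Also
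$\mu^*-\mu\prec N^{\sigma-\gamma}$, by \eqref{eq:apriori}.

A Poisson law of mean $\mu$ is within $C\mu^{-1/2}$ of its translate by $1$. Write the Poisson
variable with the larger mean as the other one plus an independent Poisson variable, and
condition on the latter. This bounds the distance between the two totals by
\[
CN^{-\sigma/2}\bigl(|a^*+\mu^*-a-\mu|+|\mu^*-\mu|^{1/2}\bigr)=O_\prec(N^{-c}).
\]
So class $j_0$ can be coupled to make the numbers of families equal, except with probability
$CN^{-c}$.

\paragraph{Matching the population size}
In both cases $Z_1^{*R}-Z_1^R$ is an integer. It equals $e\,\ell_R(1)$, which is
$O_\prec(N^{1/10})$ by \eqref{eq:matched}. The variable $X_1^{R+1}$ is a sum of
$\lfloor N^{1/3}\rfloor$ independent terms with law $(q_k(1))$. Condition on which terms lie in
$\{1,2\}$ and on the values of the others. What remains is a translated binomial variable, so
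the law of $X_1^{R+1}$ is within $CN^{-1/6}$ of its translate by $1$. We can therefore couple
$X^{R+1}$ and $X^{*R+1}$ so that $Z_1^*=Z_1$, except with probability $CN^{-c}$.

Suppose that no step fails. In case (b), the population sizes and the numbers of families
agree. In case (a), the population sizes agree, and so do the sizes of the new families and of
the initial families counted by $X^-$. The size of the one remaining family then agrees too, so
the configurations are equal. The total probability of failure is bounded by \eqref{eq:cost},
with $M\asymp\log N$ in case (a) and $M=1$ in case (b). \qed

\section{Open problems}\label{sec:open}

We leave four questions. The first concerns $\alpha=\sqrt2$, where $K_n$ attains the optimal
rate by Theorem~\ref{thm:main}; we have not decided whether it is asymptotically sufficient.
The second is the joint estimation of $\alpha$ and $\theta$. Our lower bounds remain valid when
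$\alpha$ is unknown, but the estimators use its value. The third is the range $\alpha\le1$.
Formula \eqref{eq:rho} suggests the rate $(\log n)^{-2}$ for the Bolthausen--Sznitman
coalescent, but the offspring law of Section~\ref{sec:forward} then has infinite mean and our
proof does not apply. The fourth is whether \eqref{eq:rho} is also the optimal rate when the
data are the site frequency spectrum of the infinitely-many-sites model.

\end{document}
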